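# The essential spectrum of a multiplier from the spectral radius formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindström, Miihkinen and Norrbo proved that a multiplier $u$ of a Bloch-type, Bergman–Sobolev or Hardy–Sobolev space on the disc has essential spectrum $u(\mathbb T)$, in a range of cases where $u$ is continuous up to the boundary. Their proof rests on sharp asymptotics for the norms of peak functions. We give a short proof that treats all these spaces at once and needs no such estimates. The spectral radius formula transfers a lower bound for the multiplication operator to the supremum norm, where the conclusion is immediate. One further argument removes the continuity assumption.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary and $A(\mathbb D)$ the disc algebra. By a *Banach space of analytic functions* we mean a Banach space $X\subset\operatorname{Hol}(\mathbb D)$ that contains the constants and in which norm convergence implies locally uniform convergence. Its multiplier algebra is $M(X)=\{u:uX\subset X\}$. For $u\in M(X)$, the operator $M_uf=uf$ is bounded by the closed graph theorem.

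We write $\sigma$ for the spectrum, $\rho$ for the spectral radius, and $\sigma_e(T)=\{\lambda:T-\lambda\text{ is not Fredholm}\}$. The *cluster set* of $u$ is

$$
\operatorname{Cl}(u)=\bigcap_{0<r<1}\overline{u(\mathbb D\setminus r\mathbb D)} .
$$

It consists of the limits of sequences $u(z_j)$ with $|z_j|\to1$. Thus $\lambda\notin\operatorname{Cl}(u)$ means that $u-\lambda$ is bounded away from zero near $\mathbb T$. If $u\in A(\mathbb D)$, then $\operatorname{Cl}(u)=u(\mathbb T)$ by compactness.

For $1\le p<\infty$ and $\alpha>-1$, let $A^p_\alpha$ be the space of analytic functions in $L^p(\mathbb D,(1-|z|^2)^\alpha dA)$, and put $A^2_{-1}=H^2$. For $\alpha>0$, let $H^\infty_\alpha$ be the space of analytic $h$ with $\sup(1-|z|^2)^\alpha|h(z)|<\infty$. The Bloch-type and Sobolev spaces, with their usual norms, are

$$
\mathcal B_\alpha=\{f:f'\in H^\infty_\alpha\},\qquad
A^p_{\alpha,\beta}=\Big\{\sum a_kz^k:\sum(1+k)^\beta a_kz^k\in A^p_\alpha\Big\},\qquad
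H^2_\beta=A^2_{-1,\beta},
$$

where $\beta\ge0$. The following is the main theorem of Lindström, Miihkinen and Norrbo [9, Theorem 4.13].

**Theorem A.** *Let $u\in M(X)$, where one of the following holds:*

- *(a) $X=\mathcal B_\alpha$ with $0<\alpha<1$;*
- *(b) $X=\mathcal B_1$ and $u\in A(\mathbb D)$;*
- *(c) $X=A^p_{\alpha,\beta}$ with $p>1$, $\alpha>-1$ and $\beta>(2+\alpha)/p$;*
- *(d) $X=H^2_\beta$ with $\beta>1/2$.*

*Then $\sigma_e(M_u)=\operatorname{Cl}(u)=u(\mathbb T)$.*

In cases (a), (c) and (d) one has $M(X)=X\subset A(\mathbb D)$. These are earlier results, which [9] quotes from [3, 4, 11, 13]. We need only the consequence that $u\in A(\mathbb D)$ in all four cases.

### Previous results

The formula $\sigma_e(M_u)=\operatorname{Cl}(u)$ goes back to Axler [1] for Bergman spaces, and to Bonet, Domański and Lindström [5] for weighted sup-norm spaces. That method uses interpolating sequences and the equality $M(X)=H^\infty$. Cao, He and Zhu [6] proved the formula for all the Hilbert spaces $H^2_\beta$, which includes case (d). Recently X. Zhu [14] treated BMOA, using an interpolation property of that space.

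The difficult inclusion in Theorem A is $u(\mathbb T)\subset\sigma_e(M_u)$. The proofs I know, those of [6] and [9], normalize the peak functions $((1+\bar\xi z)/2)^k$ in $X$ and show that they form a weakly null sequence of approximate eigenvectors. In [9] this takes five lemmas (4.8–4.12). The exact order of the norms is found using the Chu–Vandermonde identity and Stirling's formula. The terms of a Leibniz expansion are then estimated case by case, and the Bloch-type spaces need a separate argument.

### What is new

The main contribution is the proof of Theorem A in Sections 2–4.

- The five lemmas just mentioned are replaced by Lemma 3, whose proof takes two lines. Peak functions are measured only in the supremum norm. Weak convergence, duality and reflexivity are not used.
- A single division lemma (Lemma 1) gives both the spectrum and the easier inclusion. It replaces Lemmas 2.1, 2.2, 3.1 and 4.4 of [9], and the verification for each space that zeros can be divided out.

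Nothing proved in [6] or [9] is assumed. In Section 5 the method gives a stronger theorem.

**Theorem B.**

1. *Let $X$ be any Banach space of analytic functions with $z\in M(X)$ and $\sigma(M_z)\subset\overline{\mathbb D}$. Then $\operatorname{Cl}(u)\subset\sigma_e(M_u)$ for every $u\in M(X)$.*
2. *Let $X$ be $\mathcal B_\alpha$ $(\alpha>0)$, $A^p_{\alpha,\beta}$ $(1\le p<\infty,\ \alpha>-1,\ \beta\ge0)$ or $H^2_\beta$ $(\beta\ge0)$. Then $\sigma_e(M_u)=\operatorname{Cl}(u)$ for every $u\in M(X)$.*

Part 2 includes cases not covered in [9]: multipliers of the Bloch space outside $A(\mathbb D)$, the whole range $(1+\alpha)/p\le\beta\le(2+\alpha)/p$, and $p=1$ with arbitrary $\beta$. The Hilbert space cases are in [6]. To my knowledge, part 1 is new.

### Sources of the ideas

Identity (3) below is due to Cao, He and Zhu [6], who proved it by a long induction. A derivation from Faà di Bruno's formula is in [12]. Our derivation is just the standard fact that a differential operator of order $N$ annihilates, at a given point, every function vanishing there to order $N+1$.

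The choice of peak functions also comes from [6]. Lemma 3 adapts a classical Banach algebra argument, which shows that an element whose Gelfand transform vanishes somewhere on the Shilov boundary is a topological divisor of zero. See [10] for that circle of ideas. The annihilating polynomial in Section 5 is a standard device for invariant subspaces of finite codimension; compare [2].

## 2. The spaces

In any Banach space of analytic functions, $1\notin(u-u(a))X$ for $u\in M(X)$ and $a\in\mathbb D$. Hence

$$
\overline{u(\mathbb D)}\subset\sigma(M_u),\qquad \|u\|_\infty\le\rho(M_u). \tag{1}
$$

Each space in Theorem B(2), and so each space in Theorem A, has the form

$$
X=\{f\in\operatorname{Hol}(\mathbb D):f^{(N)}\in Y\}, \tag{2}
$$

where $N\ge1$ and $Y$ is either $H^\infty_\gamma$ with $\gamma>0$ or $A^p_\gamma$ with $\gamma>-1$. For $\mathcal B_\alpha$ this is the definition. For the Sobolev spaces it is the following classical description, which is also the starting point of [9]. See [3, Theorem 5.12] and [7, Proposition 2.2]; results of this type go back to Hardy, Littlewood and Flett [8].

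> Suppose $1\le p<\infty$ and $\alpha>-1$, or $(p,\alpha)=(2,-1)$. If $N>\beta\ge0$ and $N$ is an integer, then $f\in A^p_{\alpha,\beta}$ if and only if $f^{(N)}\in A^p_{\alpha+p(N-\beta)}$.

Polynomials are multipliers of every space of the form (2). Indeed, integral means increase with the radius, so the dilations $h\mapsto h(t\,\cdot)$, $0\le t\le1$, are contractions on $Y$. The formula $h(z)=h(0)+z\int_0^1h'(tz)\,dt$ then shows that $h'\in Y$ implies $h\in Y$. Consequently $(zf)^{(N)}=zf^{(N)}+Nf^{(N-1)}\in Y$ for $f\in X$.

## 3. Division

In this section $X$ is a Banach space of analytic functions of the form (2).

**Lemma 1.** *Let $u\in M(X)$ be bounded away from zero near $\mathbb T$. If $h\in\operatorname{Hol}(\mathbb D)$ and $uh\in X$, then $h\in X$.*

*Proof.* For each $a\in\mathbb D$, the function $(u-u(a))^{N+1}h$ vanishes to order at least $N+1$ at $a$. Its $N$th derivative at $a$ is therefore zero. By the binomial theorem, this says that

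$$
\sum_{k=0}^{N+1}\binom{N+1}{k}(-u)^{N+1-k}\,(u^kh)^{(N)}=0\quad\text{on }\mathbb D. \tag{3}
$$

Every term with $k\ge1$ lies in $Y$, because $u^kh=u^{k-1}(uh)\in X$ and $u$ is bounded by (1). Hence the term with $k=0$ also lies in $Y$, that is, $u^{N+1}h^{(N)}\in Y$. Since $1/u$ is bounded near $\mathbb T$ and $h^{(N)}$ is bounded on compact subsets of $\mathbb D$, we get $h^{(N)}\in Y$. ∎

**Corollary 2.** *For every $u\in M(X)$,*

$$
\sigma_e(M_u)\subset\operatorname{Cl}(u),\qquad \sigma(M_u)=\overline{u(\mathbb D)},\qquad \rho(M_u)=\|u\|_\infty .
$$

*Proof.* Let $\lambda\notin\operatorname{Cl}(u)$ and $v=u-\lambda$. Then $v$ has finitely many zeros, and $M_v$ is injective. By Lemma 1, $vX$ consists exactly of the functions in $X$ that vanish at these zeros with at least the same multiplicities. This subspace is closed and has finite codimension, so $M_v$ is Fredholm.

If $\lambda\notin\overline{u(\mathbb D)}$, there are no zeros, so $M_v$ is invertible. Together with (1), this gives the other two assertions. ∎

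## 4. Proof of Theorem A

**Lemma 3.** *Let $X$ be an infinite-dimensional Banach space of analytic functions, and let $v\in M(X)$ with $M_v$ Fredholm. Then there is $c>0$ such that*

$$
\rho(M_{vg})\ge c\,\rho(M_g)\qquad\text{for all }g\in M(X).
$$

*Proof.* Since $v\not\equiv0$, the operator $M_v$ is injective with closed range, so $\|vf\|\ge c\|f\|$ on $X$ for some $c>0$. Iterating gives $\|v^ng^nf\|\ge c^n\|g^nf\|$, hence $\|M_{vg}^n\|\ge c^n\|M_g^n\|$. Take $n$th roots and let $n\to\infty$. ∎

*Proof of Theorem A.* In all four cases $X$ has the form (2) and $u\in A(\mathbb D)$. Corollary 2 gives $\sigma_e(M_u)\subset\operatorname{Cl}(u)=u(\mathbb T)$.

Conversely, let $\xi\in\mathbb T$ and $v=u-u(\xi)$, and suppose that $M_v$ is Fredholm. By Lemma 3 and Corollary 2,

$$
\|vg\|_\infty\ge c\|g\|_\infty\qquad\text{for every polynomial }g.
$$

Take $g_k(z)=\big((1+\bar\xi z)/2\big)^k$. Then $\|g_k\|_\infty=1$, and $g_k\to0$ uniformly on $\overline{\mathbb D}$ outside any neighbourhood of $\xi$. Since $v$ is continuous on $\overline{\mathbb D}$ and $v(\xi)=0$, we get $\|vg_k\|_\infty\to0$, a contradiction. Thus $u(\xi)\in\sigma_e(M_u)$. ∎

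The proof of Theorem A is now complete. The remaining sections give further results.

## 5. Proof of Theorem B

Part 2 follows from part 1 and Corollary 2, which supplies both $\sigma(M_z)=\overline{\mathbb D}$ and the reverse inclusion. We prove part 1.

Let $\mathcal R$ be the algebra of rational functions with no poles in $\overline{\mathbb D}$. By hypothesis, $z$ and $1/(z-b)$ for $|b|>1$ are multipliers. Hence $\mathcal R\subset M(X)$, and in particular $X$ is infinite-dimensional. If $h\in\mathcal R$ and $|\lambda|>\|h\|_\infty$, then $1/(h-\lambda)\in\mathcal R$. Therefore

$$
\rho(M_h)\le\|h\|_\infty\qquad(h\in\mathcal R). \tag{4}
$$

Let $v=u-\lambda$ and suppose that $M_v$ is Fredholm. We must show that $v$ is bounded away from zero near $\mathbb T$.

The operator induced by $M_z$ on the finite-dimensional space $X/vX$ is annihilated by some nonzero polynomial $q$. Thus $qX\subset vX$, which means that $q=vw$ with $w\in M(X)$. Factor $q=q_0q_1$, where all zeros of $q_0$ lie in $\mathbb D$ and

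$$
q_1(z)=\prod_{j=1}^d(z-b_j),\qquad |b_j|\ge1 .
$$

The empty product is allowed. For $0<t<1$ put $g_t(z)=w(z)/q_1(tz)$. Then $g_t\in M(X)$, and

$$
v(z)g_t(z)=q_0(z)\prod_{j=1}^d\frac{z-b_j}{tz-b_j}
$$

belongs to $\mathcal R$. For $z\in\mathbb D$ we have

$$
|z-b_j|\le|tz-b_j|+(1-t)\le2|tz-b_j|,
$$

so $\|vg_t\|_\infty\le C:=2^d\|q_0\|_\infty$. By (1), Lemma 3 and (4),

$$
c\,|g_t(z)|\le c\,\rho(M_{g_t})\le\rho(M_{vg_t})\le C\qquad(z\in\mathbb D).
$$

Multiply by $|v(z)|$ and let $t\to1$ with $z$ fixed. This gives

$$
c\,|q_0(z)|\le C\,|v(z)|\qquad(z\in\mathbb D).
$$

Since $q_0$ has no zeros on $\mathbb T$, the function $v$ is bounded away from zero near $\mathbb T$. ∎

## 6. Two further theorems of [9]

**The spectrum on the ball** [9, Theorem 3.2]. Let $X$ be a Banach space of analytic functions on the unit ball $\mathbb B_n\subset\mathbb C^n$, and let $R=\sum_j z_j\partial_j$. Conditions (I)–(III) of [9] imply that $X=\{f:R^Nf\in Y\}$, where $Y$ is a linear space stable under multiplication by $H^\infty(\mathbb B_n)$. We show that this gives $\sigma(M_u)=\overline{u(\mathbb B_n)}$ for every $u\in M(X)$.

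The inclusion (1) holds as before. Identity (3) holds with $R^N$ in place of the $N$th derivative, because all partial derivatives of $(u-u(a))^{N+1}h$ of order at most $N$ vanish at $a$.

Now let $\lambda\notin\overline{u(\mathbb B_n)}$, $v=u-\lambda$ and $f\in X$. Applying the identity to $v$ and $h=f/v$ gives $v^{N+1}R^Nh\in Y$. Since $1/v$ is bounded, $R^Nh\in Y$, so $h\in X$. Hence $M_v$ is invertible.

**Spaces with $M(X)=H^\infty$** [9, Theorem 4.5]. Suppose that $M(X)=H^\infty(\mathbb D)$ and that $(z-a)X=\{f\in X:f(a)=0\}$ for each $a\in\mathbb D$. Theorem B(1) gives $\operatorname{Cl}(u)\subset\sigma_e(M_u)$, without interpolating sequences.

If $\lambda\notin\operatorname{Cl}(u)$, then $u-\lambda$ is the product of an invertible element of $H^\infty$ and finitely many factors $z-a$ with $a\in\mathbb D$. Each factor induces a Fredholm operator, so $M_{u-\lambda}$ is Fredholm. Hence $\sigma_e(M_u)=\operatorname{Cl}(u)$.
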